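\documentclass[aps,prl,notitlepage,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Comment on the stiffness of the Heisenberg core in classical simulations of sequential double ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In a 2012 Letter~\cite{zhou12}, Zhou {\it et al.} reproduced the measured release times of two electrons from argon~\cite{pfei11} with the Hamiltonian
\begin{equation}
\label{ham}
H=\frac{1}{r_{12}}+\sum_{i=1,2}h_i,\qquad h=\frac{p^2}{2}-\frac{2}{r}+V_H ,
\end{equation}
where ${\bf r}_i,{\bf p}_i\in{\mathbb R}^3$, $r_{12}=|{\bf r}_1-{\bf r}_2|$, and
\begin{equation}
\label{vh}
V_H=\frac{\xi^2}{4\alpha r^2}\,{\rm e}^{\alpha(1-s^4/\xi^4)},\qquad s=rp,
\end{equation}
is the Heisenberg core of Ref.~\cite{kirs80}. Chandre {\it et al.}~\cite{chan12} found that at fixed $\xi$ the mean delay between the two ionizations grows with the stiffness $\alpha$, from about 10~fs to about 30~fs. They concluded that the agreement was accidental. The Reply~\cite{reply} attributed this growth to a drift of the ionization potentials. After readjusting $\xi$ with $\alpha$ it found no variation, and concluded that the model is structurally stable. Both conclusions rest on simulations for one pulse.

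Below, we treat the question analytically for the three-dimensional two-electron system. We identify the limit $\alpha\to\infty$, in which the electrons jump instantaneously along spirals, and prove that the ionization times converge to it with a correction of order $(\ln\alpha)/\alpha$. We then prove that {\it no readjustment of $\xi$ makes the mean delay independent of $\alpha$}: in sufficiently intense pulses it changes by an arbitrarily large factor, even with both ionization potentials held fixed.

We first fix the parameters. For $\alpha>\alpha_0\approx1.256$, the function $G(s)=s^2/2+r^2V_H$ has its minimum $\Lambda^2/2$ at $s=\xi$, where~\cite{chan12,cohe95}
\begin{equation}
\Lambda^2=\xi^2\left(1+\frac{1}{2\alpha}\right).
\end{equation}
Hence $h\geq\Lambda^2/(2r^2)-2/r$, and the ion has binding energy $I_2=2/\Lambda^2$. Initial conditions are drawn from the microcanonical ensemble on $H=E_g$, with
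\begin{equation}
\label{adm}
-\frac{49}{16\Lambda^2}<E_g<-\frac{2}{\Lambda^2}.
\end{equation}
The lower limit is the energy of two electrons with $s=\xi$ on opposite sides of the nucleus at $r=4\Lambda^2/7$, so the ensemble is not empty. The upper limit gives $h_i\leq E_g+I_2<0$. Thus the momenta are bounded, $r_i$ and $r_{12}$ are bounded away from zero, and $r_i\leq a$ for some $a$.

A {\it calibration} is any function $\xi(\alpha)$ with a limit $\xi_\infty$ such that Eq.~(\ref{adm}) holds for $\Lambda=\xi_\infty$. With $E_g=-1.59$, this covers Ref.~\cite{chan12} ($\xi=\xi_\infty=1.225$) and Ref.~\cite{reply} ($\Lambda=\xi_\infty\approx1.370$). We take $a$ common to all the ensembles being compared.

A smooth field adds ${\bf E}(t)\cdot({\bf r}_1+{\bf r}_2)$ to $H$ for $0\leq t\leq t_f$. The ionization time $t_i$ is the first time at which $r_i$ reaches a given radius $\rho\geq2a$, with $t_i=t_f$ if it never does. We write $\Delta t=|t_2-t_1|$, and $\langle\Delta t\rangle_\alpha$ for its mean over doubly ionized trajectories. An electron may be dropped from the calculation on reaching a radius $R\geq\rho$. The choice $R=\infty$ is the unmodified model. Its solutions exist at all times, because $|\dot{\bf r}_i|\leq C(H+C)^{1/2}$ and $\dot H=-{\bf E}\cdot(\dot{\bf r}_1+\dot{\bf r}_2)$. Throughout, $c$ and $C$ denote positive constants.

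We now define the limiting {\it hard dynamics}, with a wall at $s_i=\eta$. Let $K(z,t)$ be the Hamiltonian including the field and excluding $V_H$, with $z$ the phase-space point. We call the motion generated by $K$ free flight. For one electron, put $Q=s^2/2$, $D={\bf r}\cdot{\bf p}$ and ${\bf L}={\bf r}\times{\bf p}$. The Hamiltonian flow of $-Q$ is $d{\bf r}/d\sigma=-r^2{\bf p}$, $d{\bf p}/d\sigma=p^2{\bf r}$. It conserves $s$, $D$ and ${\bf L}$, and traces the logarithmic spiral
\begin{equation}
\label{spiral}
{\bf r}(\sigma)={\rm e}^{-D\sigma}{\cal R}_\sigma{\bf r},\qquad
{\bf p}(\sigma)={\rm e}^{D\sigma}{\cal R}_\sigma{\bf p},
\end{equation}
where ${\cal R}_\sigma$ is the rotation about ${\bf L}$ by the angle $-L\sigma$. Along it,
\begin{equation}
\label{dK}
\partial_\sigma K=\{Q,K\}=s\dot s ,
\end{equation}
with $\dot s$ evaluated in free flight.

The system is in free flight while both $s_i>\eta$. When one $s_i$ decreases to $\eta$, that electron jumps, at fixed $t$, along the spiral~(\ref{spiral}) to the first $\sigma>0$ at which $K$ regains its initial value. It is dropped if it reaches $R$ first. The other electron does not move during the jump.

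The {\it events} of a trajectory are its impacts on the walls and its first arrivals at $\rho$ and $R$ in free flight. We call a trajectory {\it regular} if three conditions hold.
(i) Its events are finite in number, transversal, and occur at distinct times in $(0,t_f)$.
(ii) Each jump has $D\neq0$, and either lands with $\dot s>0$ or reaches $R$ with $K$ strictly below its initial value.
(iii) At takeoff and landing, neither electron is at radius $\rho$ or $R$.
By the implicit function theorem, regularity is an open condition, and the hard ionization times $t_i^\infty(z,\eta)$ are smooth in the initial point $z$ and in $\eta$ where it holds.

{\bf Theorem 1.} {\it Fix a pulse and a calibration, and set}
\begin{equation}
\label{eta}
\eta_\alpha=\xi(\alpha)\left(1-\frac{\ln\alpha}{\alpha}\right)^{1/4}.
\end{equation}
{\it (a) Suppose that the hard trajectory from $z$ with $\eta=\xi_\infty$ is regular. Then, uniformly for $z'$ near $z$,}
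\begin{equation}
\label{rate}
t_i^\alpha(z')=t_i^\infty(z',\eta_\alpha)+O(1/\alpha).
\end{equation}
{\it (b) Let $R$ be finite but arbitrary. Then almost every hard trajectory is regular. For almost every $E_g$ in the range~(\ref{adm}), the joint distribution of $(t_1,t_2)$ converges as $\alpha\to\infty$ to that of the hard dynamics with $\eta=\xi_\infty$. So does the mean delay, if double ionization has nonzero limiting probability.}

The calibrations of Refs.~\cite{chan12,reply} both satisfy $\xi(\alpha)=\xi_\infty+O(1/\alpha)$. For either of them, a regular doubly ionizing trajectory therefore has
\begin{equation}
\label{log}
\Delta t^\alpha=\Delta t^\infty-\xi_\infty\,\partial_\eta\Delta t^\infty\,\frac{\ln\alpha}{4\alpha}+O(1/\alpha).
\end{equation}
Fixing the ionization potentials changes the limit, but it does not cancel the logarithmic term.

For the second result, take ${\bf E}=-F\,{\bf f}(t)$ with a fixed smooth shape whose leading edge is
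\begin{equation}
\label{edge}
{\bf f}(t)=t^m{\bf e}+O(t^{m+1}),\qquad |{\bf e}|=1,
\end{equation}
for an integer $m\geq0$. This includes $\sin^2$ envelopes and truncated Gaussian envelopes of any wavelength, ellipticity and duration. Define $T$ by $FT^{m+2}=(m+1)(m+2)\rho$.

{\bf Theorem 2.} {\it Let $R=\infty$. Fix a pulse shape~(\ref{edge}), a calibration, and any $\alpha_1>\alpha_0$ at which Eq.~(\ref{adm}) holds. There is a constant $c>0$ such that, for every large enough $\rho$ and all $F\geq F_0(\rho)$,}
\begin{equation}
\label{gap}
\langle\Delta t\rangle_{\alpha_1}\leq\frac{2aT}{\rho},\qquad
\liminf_{\alpha\to\infty}\langle\Delta t\rangle_\alpha\geq\frac{cT}{\ln^2\rho}.
\end{equation}
{\it Moreover, the coefficient $\partial_\eta\Delta t^\infty$ in Eq.~(\ref{log}) is nonzero with positive probability.}

The ratio of the two bounds grows like $\rho/\ln^2\rho$. The theorem applies, for instance, to $\alpha_1=2$ and $E_g=-1.59$ with the calibration of the Reply.

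Jumps along the characteristics of a singular hypersurface are known from the geometric theory of discontinuous Hamiltonians~\cite{disc}. Convergence to impact dynamics is known for steep potentials that depend on position only~\cite{steep}; those results do not cover Eq.~(\ref{vh}). In the proofs, we use the exponential as an additional variable, as in Ref.~\cite{kris17}, and we adapt the flux argument for billiards of Ref.~\cite{marc76}.

{\it Proof of Theorem 1(a).} With $\epsilon=\xi^4/\alpha$ and $\eta=\eta_\alpha$, Eq.~(\ref{vh}) is identically
\begin{equation}
\label{vexp}
V_H=\frac{\xi^2}{4r^2}\exp\left(-\frac{s^4-\eta^4}{\epsilon}\right).
\end{equation}
We compare the true trajectory with the hard one for this $\eta$. All constants below are uniform for $(z',\eta)$ near $(z,\xi_\infty)$. Away from the walls, $V_H$ and its gradient are exponentially small. There, an error $O(\epsilon)$ remains $O(\epsilon)$ and shifts a transversal arrival at $\rho$ or $R$ by $O(\epsilon)$. It suffices to carry such an error through one jump, say of electron 1 at time $t_*$.

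For $D\neq0$, each spiral crosses $r=1$ exactly once. Let $y$ consist of that crossing point and the variables of electron 2, and measure $\sigma$ from it. Then $(y,\sigma)$ are coordinates, and $s=s_1$ is a function of $y$. The jump goes from $(y_*,\sigma_-)$ to $(y_*,\sigma_+)$. The function
\[
g(\sigma)=K(y_*,\sigma_-,t_*)-K(y_*,\sigma,t_*)
\]
is positive between its simple zeros $\sigma_\pm$.

Let $v$ be the core term of electron 1 and ${\cal H}$ the total energy. The core term of electron 2 is exponentially small near this arc. Since $\{y,Q\}=0$ and $\{\sigma,Q\}=-1$, Hamilton's equations there give
\begin{align}
\dot y&=\{y,K\}+O(v+\epsilon), & \dot{\cal H}&=\partial_tK,\label{slow}\\
\dot\sigma&=\frac{4s^2v}{\epsilon}+O(1), & \frac{\dot v}{v}&=-\frac{4s^2}{\epsilon}\,\partial_\sigma K+O(1).\label{fast}
\end{align}

Choose small neighborhoods $N_\pm$ of the two ends on which $\pm\partial_\sigma K\geq c$. In each of them, the relation $K={\cal H}-v+O(\epsilon)$ can be solved for $\sigma$. Equation~(\ref{slow}) then becomes, for $w=(y,{\cal H})$,
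\begin{equation}
\label{w}
\dot w=B_\pm(w,t)+O(v+\epsilon),
\end{equation}
where $\dot w=B_\pm(w,t)$ is the smooth equation of free flight in $N_\pm$. On the hard trajectory, $w$ is continuous across the jump, with value $w_*$. Fix small $\delta,v_0>0$, with $g>2v_0$ on the part of the arc outside $N_\pm$. The passage has three stages.

First, follow the motion from $t_*-\delta$ until $v=v_0$. By Eq.~(\ref{fast}), $\dot v\geq cv/\epsilon$, so $\int v\,dt=O(\epsilon)$. Gronwall's inequality applied to Eq.~(\ref{w}) keeps $w$ within $O(\epsilon)$ of the incoming free solution, continued through the wall. Then $\sigma$ is within $O(v_0)$ of its free value, so the motion stays in $N_-$. The free solution crosses $s=\eta$ transversally at $t_*$, so $v$ does reach $v_0$. By Eq.~(\ref{vexp}), $s-\eta=O(\epsilon)$ at that moment. The stage therefore ends at time $t_*+O(\epsilon)$, with $w=w_*+O(\epsilon)$.

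Second, $\dot w$ is bounded, so for a further time $O(\epsilon)$ we have $w=w_*+O(\epsilon)$ and hence $v=g(\sigma)+O(\epsilon)$. While $v\geq v_0$, Eq.~(\ref{fast}) gives $\dot\sigma\geq c/\epsilon$. The arc is thus traversed in a time $O(\epsilon)$, and $v$ returns to $v_0$ inside $N_+$.

Third, $\dot v\leq-cv/\epsilon$ in $N_+$, so again $\int v\,dt=O(\epsilon)$. Gronwall's inequality keeps $w$ within $O(\epsilon)$ of the outgoing free solution. At $t_*+\delta$, $v$ is exponentially small, and the two phase-space points differ by $O(\epsilon)$.

If the arc crosses $r=\rho$ or $r=R$, condition (iii) places the crossing in the second stage, at time $t_*+O(\epsilon)$. If electron 1 is dropped at $R$, only the arc up to that point is used. The state of electron 2 is part of $y$ and is then accurate to $O(\epsilon)$. Induction over the events proves Eq.~(\ref{rate}). $\square$

{\it Proof of Theorem 1(b).} Jumps conserve $K$, and $|\dot K|\leq2R\max|\dot{\bf E}|$ in free flight. The constraint $s_i\geq\eta$ gives $p_i^2/2-2/r_i\geq p_i^2/2-2p_i/\eta$. Hard trajectories of bounded initial energy therefore stay in a compact set free of Coulomb singularities.

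On a hypersurface $\phi=0$ of the $(z,t)$ space, consider the flux measure $d\nu=|\dot\phi|\,\delta(\phi)\,dz\,dt$. By Liouville's theorem, free flight preserves $\nu$ between transversal hypersurfaces. On $t=0$, $\nu$ is the Liouville measure. By the area formula, the free trajectories that meet a $\nu$-null set form a null set; this includes all tangencies.

The flow~(\ref{spiral}) preserves volume, so $dz=\mu(y)\,dy\,d\sigma$ for some density $\mu$. By Eq.~(\ref{dK}), the flux measure on a wall is
\[
d\nu=\mu(y)\,\delta(Q-\eta^2/2)\,dy\,dK\,dt .
\]
A jump fixes $y$, $K$ and $t$, so it preserves $\nu$. It is also one-to-one, since it is undone by following the spiral backward.

Each way of violating regularity at a single event is $\nu$-null. The condition $D=0$, and coincidences with another wall, with a sphere or with $t=t_f$, have positive codimension. At fixed $(y,t)$, $K$ is a nonconstant analytic function of $\sigma$. Hence a tangential landing, or a landing at $\rho$ or $R$, occurs for only countably many values of $K$. By induction on $n$, the initial points whose first violation follows $n$ regular jumps form a null set.

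To exclude infinitely many jumps, let $S_n$ be the set of initial points, of bounded energy, with at least $n$ regular jumps. The map from $S_n$ to the $n$th impact is injective and preserves measure. Its images for different $n$ are disjoint, because the backward motion is unique. So $\sum_n{\rm vol}(S_n)$ is at most the flux through a compact part of the walls, which is finite. Almost every trajectory thus has finitely many jumps.

The same argument applies after one electron is dropped. The starting data $(t,{\bf r},{\bf p})$ that are irregular for the remaining electron form a null set, and by Fubini's theorem they arise from a $\nu$-null set of exits. Almost every trajectory is therefore regular. By the coarea formula, this also holds almost everywhere on almost every initial energy surface.

It remains to compare the ensembles. Use as coordinates $u$ the two radii, the two momenta, the direction of ${\bf r}_1$, and the azimuth of ${\bf r}_2$ about ${\bf r}_1$. The energy fixes $1/r_{12}=E_g-h_1-h_2$. Integrating $\delta(H-E_g)$ over the angle between ${\bf r}_1$ and ${\bf r}_2$ gives the weight
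\begin{equation}
\label{weight}
r_1r_2r_{12}^3\quad\text{on}\quad|r_1-r_2|<r_{12}<r_1+r_2 .
\end{equation}
These weights and their supports are bounded uniformly in large $\alpha$. As $\alpha\to\infty$, $V_H\to0$ for $s>\xi_\infty$ and $V_H\to\infty$ for $s<\xi_\infty$. So for almost every $u$, the weight and the initial point converge to those of the hard ensemble. Part (a) and dominated convergence finish the proof. $\square$

{\it Proof of Theorem 2.} We fix $\rho$ and let $F\to\infty$, so that $T\to0$. Put ${\bf A}(t)=-\int_0^t{\bf E}\,dt'$.

Consider first $\alpha=\alpha_1$. The ensemble is isotropic and $r_i(0)\geq a_->0$. Hence $|{\bf r}_i(0)\times{\bf e}|\geq T^{3/5}$ for both electrons, except with probability $O(T^{6/5})$. For these initial points we claim that, for $t\leq2T$,
\begin{align}
{\bf p}_i&={\bf A}(t)+O(T^{-1/5}),\nonumber\\
{\bf r}_i&={\bf r}_i(0)+\rho\,(t/T)^{m+2}{\bf e}+O(T^{4/5}).\label{line}
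\end{align}

Assume these relations up to some time, with the larger errors $T^{-1/2}$ and $T^{2/3}$. Then $r_{12}$ is bounded below and $r_i\geq T^{3/5}/2$, so the Coulomb forces are $O(T^{-6/5})$. Where $r_i\geq a_-/2$, the gradient of $V_H$ is bounded uniformly in ${\bf p}_i$. Where $r_i<a_-/2$, the electron has moved by at least $a_-/2$. This requires $t\geq cT$, so $p_i\geq c/T$ and $s_i\geq cT^{-2/5}$, and the gradient of $V_H$ is again bounded. Integrating the equations of motion gives the errors in Eq.~(\ref{line}). The claim follows by continuity.

Let $d_i\in[\rho-a,\rho+a]$ be the distance from ${\bf r}_i(0)$ to the sphere $r=\rho$ along ${\bf e}$. Equation~(\ref{line}) gives, uniformly,
\begin{equation}
\label{arr}
t_i=T\left[(d_i/\rho)^{1/(m+2)}+o(1)\right].
\end{equation}
Since $a/\rho\leq1/2$, the mean value theorem yields $\Delta t\leq T[\sqrt2\,a/\rho+o(1)]$. The excluded points contribute at most $t_f\,O(T^{6/5})=o(T)$ to the mean. This proves the first bound in Eq.~(\ref{gap}).

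For the second bound, we construct hard trajectories with $\eta=\xi_\infty$ on which one electron leaves by a jump and the other by free flight. Let ${\bf n}$ be a unit vector at angle $\pi/4$ to ${\bf e}$, put $b=4\eta^2/7$, and take
\begin{gather*}
{\bf r}_1=-{\bf r}_2=b\,{\bf n},\\
{\bf p}_1=-(\eta/b)\,{\bf n}-\lambda{\bf e},\qquad{\bf p}_2=(\eta/b+\lambda)\,{\bf e}.
\end{gather*}
As $\lambda$ increases from zero, the energy increases without bound from $-49/(16\eta^2)$. So it equals $E_g$ for some $\lambda>0$. Let $U$ be a small neighborhood of this point on the energy surface, independent of $\rho$ and $F$.

For times of order $\tau=F^{-1/(m+1)}\ll T$, the positions are constant and the momenta are translated along ${\bf e}$, up to errors $O(\tau)$. Electron 2 stays away from its wall. Electron 1 hits its wall transversally at a time $t_*$ of order $\tau$, with momentum close to $-(\eta/b){\bf n}$. At that time $|{\bf E}|$ and $-\dot s_1$ are of order $1/\tau$.

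Let $\kappa$ be the angle between $-{\bf p}_1$ and ${\bf r}_1$ at impact, in the limit $F\to\infty$. The energy does not depend on the initial direction of ${\bf p}_1$, so this direction is uniformly distributed. The map from it to the direction at impact is a transversal projection along ${\bf e}$ between two spheres, hence a local diffeomorphism. The set
\[
U_\rho=\left\{z\in U:\ \frac{1}{20\ln\rho}<\kappa<\frac{1}{10\ln\rho}\right\}
\]
therefore has probability at least $c/\ln^2\rho$.

In terms of its turning angle $\varphi$, the spiral has radius $r_1{\rm e}^{\varphi\cot\kappa}$. For large $\rho$ it reaches $r=\rho$ at some $\varphi<\pi/8$, and so keeps away from electron 2 throughout. Along it,
\[
{\bf e}\cdot{\bf r}\propto{\rm e}^{\varphi\cot\kappa}\cos(\varphi-\varphi_0),\qquad|\varphi_0|<\pi/3 .
\]
This function increases up to $\varphi=\varphi_0+\pi/2-\kappa>\pi/8$, and then decreases to zero at $\varphi_0+\pi/2$. It thus returns to its initial value transversally, at a radius that exceeds $\rho$ and is bounded on $U_\rho$.

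On this bounded arc, the variation of $K/|{\bf E}(t_*)|$ converges to that of $-{\bf e}\cdot{\bf r}$, together with its derivative. So for large $F$ the jump is regular and lands beyond $\rho$. Hence $t_1=t_*=O(\tau)$.

After landing, both momenta have positive components along ${\bf e}$. For electron 1, this follows from $d{\bf r}/d\sigma=-r^2{\bf p}$. The field then increases $s_1$ and $s_2$ as long as the momenta are bounded. Once the momenta are large, $s_1$ and $s_2$ are large, because the electrons move along lines parallel to ${\bf e}$ that miss the nucleus. Their separation stays nearly constant, so the Coulomb forces are bounded. There is no further impact before $2T$, and $t_2$ obeys Eq.~(\ref{arr}).

These trajectories are thus regular on $[0,2T]$, with $\Delta t>T/2$. Apply Theorem 1(a) on this interval, and then Fatou's lemma with the weights~(\ref{weight}). This gives the second bound in Eq.~(\ref{gap}); conditioning on double ionization can only increase it.

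Finally, the motion before the impact does not involve $\eta$. So $\partial_\eta t_1=1/\dot s_1$, which is negative and of order $\tau\geq cT^2$. Electron 2 depends on $\eta$ only through the bounded repulsion from electron 1, whose landing data have bounded derivatives in $\eta$. Hence $\partial_\eta{\bf r}_2=O(T^2)$. Its radial speed at $\rho$ is at least $c/T$, so $\partial_\eta t_2=O(T^3)$. Therefore $\partial_\eta\Delta t^\infty>0$ on $U_\rho$. $\square$

The dependence on $\alpha$ also appears in weak fields, where it can be computed at every $\alpha>\alpha_0$. The ground states of the ion have $s=\xi$ and $r=1/I_2$, with arbitrary directions $\hat{\bf r}$ and $\hat{\bf p}$. Since $G''(\xi)=4\alpha-2$, the excitation energy near them is $|\zeta|^2/2$ to leading order, with
\[
\zeta=\sqrt{4\alpha-2}\,I_2\,\delta s+i\sqrt{2I_2}\,\delta\ln r .
\]
Using $\{\ln r,s\}=\hat{\bf r}\cdot\hat{\bf p}$, the linearized motion is
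\[
\dot\zeta=i\Omega\,(\hat{\bf r}\cdot\hat{\bf p})\,\zeta-\sqrt{4\alpha-2}\;\hat{\bf p}\cdot{\bf E},
\]
where $\Omega=2I_2^{3/2}\sqrt{2\alpha-1}$. For uniformly distributed directions, $\hat{\bf r}\cdot\hat{\bf p}$ is uniform on $[-1,1]$ and independent of $\hat{\bf p}$. To second order in the field, the mean absorbed energy is therefore
\begin{equation}
\label{abs}
\frac{2\alpha-1}{6\Omega}\int_{-\Omega}^{\Omega}\left|\int{\bf E}(t)\,{\rm e}^{-i\omega t}dt\right|^2d\omega .
\end{equation}
For the parameters of Ref.~\cite{zhou12}, $\Omega\approx3.8$, far above the laser frequency $0.058$. Neglecting the spectrum of the pulse beyond $\Omega$, Eq.~(\ref{abs}) equals $(\pi/6)I_2^{-3/2}\sqrt{2\alpha-1}\int|{\bf E}|^2dt$. At fixed ionization potential, raising $\alpha$ from 2 to 5 thus multiplies the weak-field absorption at the experimental wavelength by $\sqrt3$.

These results have definite limits. Theorem 1 applies to the experimental pulse, but part (b) requires a finite $R$ and excludes a null set of energies. Theorem 2 concerns a large ionization radius and pulses so intense that ionization occurs on their leading edge. We have not estimated $F_0$, nor the size of the variation at $4~{\rm PW\,cm^{-2}}$. The nearly constant delay reported for that pulse in Ref.~\cite{reply} is therefore not contradicted.

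What fails is the general conclusion that matching the ionization potentials makes the model independent of its stiffness. The ionization potentials are controlled by $\Lambda$, whereas stiff trajectories are controlled by $\eta_\alpha$, and these lengths differ at order $(\ln\alpha)/\alpha$. Wherever $\partial_\eta\Delta t^\infty\neq0$, no calibration can hold both $I_2$ and the delay fixed to a better order. The objection of Ref.~\cite{chan12} thus survives every readjustment of $\xi$, and a quantitative prediction of the model should be quoted together with the value of $\alpha$ that produced it.

\end{document}
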